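\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ld}{\backslash}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\hM}{\widehat M}
\newcommand{\hP}{\widehat P}
\newcommand{\hD}{\widehat D}
\newcommand{\T}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}

\title{Subdirectly irreducible modes and medial quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modes, medial quandles, subdirectly irreducible algebras, residual finiteness.}

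\begin{abstract}
Jedli\v cka, Pilitowska and Zamojska-Dzienio proved that a subdirectly irreducible medial quandle with more than two elements is latin or quasi-reductive. We extend this to all modes: a subdirectly irreducible mode with more than two elements is cancellative, cancellative with an absorbing element adjoined, or quasi-reductive. In finite signature, we prove that finitely generated subdirectly irreducible modes are finite, and we construct all subdirectly irreducible Szendrei modes. We also list the subdirectly irreducible medial quandles up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $M$ is a \emph{mode} if all its basic operations $f,g$ satisfy the \emph{idempotent} and \emph{entropic} laws
\begin{gather*}
f(x,\dots,x)=x,\\
f(g(x_{11},\dots,x_{1m}),\dots,g(x_{k1},\dots,x_{km}))
=g(f(x_{11},\dots,x_{k1}),\dots,f(x_{1m},\dots,x_{km})).
\end{gather*}
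Affine spaces, convex sets and semilattices are modes \cite{RS}. A \emph{medial quandle} is a mode $(Q,*,\ld)$ in which the maps $L_x\colon y\mapsto x*y$ and $y\mapsto x\ld y$ are mutually inverse. The basic examples are \emph{Alexander quandles}, that is, $\Z[t,t^{-1}]$-modules with $x*y=(1-t)x+ty$.

A mode is a \emph{Szendrei mode} if, for each basic operation $f$, the value of
$$f(f(x_{11},\dots,x_{1k}),\dots,f(x_{k1},\dots,x_{kk}))$$
does not change when a single pair $x_{il},x_{li}$ is interchanged. This is automatic if all operations are binary. Stronkowski \cite{Str} showed that Szendrei modes are precisely the modes that embed into semimodules over commutative semirings.

An algebra is \emph{subdirectly irreducible} (SI) if it has a least non-trivial congruence, its \emph{monolith}. By Birkhoff's theorem, every mode is a subdirect product of SI modes. Kearnes \cite{K99} divided these into the semilattice type, the quasi-affine type and the set type. In the last one the blocks of the monolith are \emph{projection algebras}, i.e., all their operations are projections. The semilattice type is described in \cite{K95}. For the set type, descriptions have been found in special classes: finite 2-reductive and finite involutory medial quandles \cite{RR89,R99}, differential modes \cite{St}, and all medial quandles \cite{JPZ}.

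The last paper is our starting point. Its main theorem \cite[Main Theorem 6.4]{JPZ} says that an SI medial quandle with more than two elements is a quasigroup, or else $L_a=L_b$ for two distinct elements of one orbit. Quandles of the second kind are called \emph{quasi-reductive}. The SI ones are constructed in \cite{JPZ} from SI modules over $\Z[t,t^{-1}]$. The classification of these modules is left open there, and isomorphisms are worked out in special cases. The proofs depend on the displacement group, and hence on the division $\ld$. The acknowledgement in \cite{JPZ} reports that J.~D.~Cyr deduced quasi-reductivity of SI medial quandles of set type from more general results. As far as we know these concern binary modes. We have not seen that work, and claim no priority for our Main Theorem in the case of one binary operation.

Here we assume neither a division nor a bound on the arities. We prove the following.
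\begin{itemize}
\item In every signature, an SI mode with more than two elements is cancellative, cancellative with an absorbing element adjoined, or quasi-reductive. In finite signature, ``cancellative'' can be replaced by ``latin'' (Main Theorem \ref{main}).
\item In finite signature, every finitely generated SI mode is finite (Theorem \ref{finite}). Hence finitely generated modes are residually finite. This is the analogue of Mal'cev's theorem on commutative semigroups \cite{Mal}.
\item In finite signature, one construction yields exactly the SI Szendrei modes (Theorem \ref{towers}). It covers all SI idempotent medial groupoids, and all SI modes not of set type.
\item The SI medial quandles can be listed without repetition (Theorem \ref{list}).
\end{itemize}
The first two results hold for all modes, but we do not give a construction of the SI modes of set type that fail the Szendrei identities. Without a division one cannot expect a list like that for quandles: the isomorphism problem for SI modes with one binary operation already contains the isomorphism problem for graphs (Example \ref{graphs}).

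Our main tool is a commutative monoid that replaces the displacement group. It is obtained by a variant of the linearization of medial operations due to Toyoda and to Je\v zek and Kepka, see \cite{JK}. The treatment of polynomials as endomorphisms follows \cite{K99}. Actions of commutative monoids were used for differential modes in \cite{St}, and SI actions of this kind were studied in \cite{EI}. The SI modules needed for the list of quandles come directly from Matlis duality \cite{Mat}.

Section \ref{sec:dis} constructs the displacement monoid, and Section \ref{sec:mon} relates it to the monolith. The Main Theorem is proved in Section \ref{sec:main} and the finiteness theorem in Section \ref{sec:fg}. Section \ref{sec:sz} contains the construction of SI Szendrei modes. In Section \ref{sec:q} we return to quandles.

\subsection*{Notation and basic terminology}
The signature is non-empty and all arities are at least $2$; idempotent unary operations can be discarded. The arity of $f$ is always denoted by $k$. A \emph{place} is a pair $(f,i)$ with $1\le i\le k$. A \emph{translation} in this place is a map $x\mapsto f(c_1,\dots,c_{i-1},x,c_{i+1},\dots,c_k)$, and $\Tr(M)$ is the monoid generated by all translations. In a mode, every polynomial operation $M^m\to M$ is a homomorphism, and every congruence block is a subalgebra. A mode is \emph{cancellative} if all its translations are injective, and \emph{latin} if they are bijective.

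The least non-zero submodule of an SI module $G$ is its \emph{socle} $\Soc(G)$. An SI module over a finitely generated commutative ring is locally finite, see \cite[Remark 3.7]{JPZ}. We also use Dickson's lemma: every infinite subset of $\N^r$ contains two distinct comparable vectors. In particular, an ideal of a free commutative monoid of finite rank is generated by its finitely many minimal elements.

\section{Displacement monoids}\label{sec:dis}

In this section we embed each SI mode into an SI mode on which a commutative monoid acts compatibly with the operations. The first task is to find a base point.

\begin{lemma}\label{sep}
Let $M$ be an SI mode and let $e$ lie in a non-trivial block of the monolith.
\begin{enumerate}
\item A homomorphism defined on $M$ is injective or constant on every block of the monolith.
\item If $x\ne y$, there is $p\in\Tr(M)$ such that exactly one of $p(x)$, $p(y)$ equals $e$.
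\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a non-trivial kernel contains the monolith. For (2), the congruence generated by $(x,y)$ relates $e$ to another element. This congruence is the equivalence generated by the pairs $(p(x),p(y))$ with $p\in\Tr(M)$, so one of these pairs relates $e$ to another element.
\end{proof}

Call $e\in M$ \emph{regular} if every basic operation $f$ has a place in which the translation $x\mapsto f(e,\dots,x,\dots,e)$ is injective.

\begin{lemma}\label{regular}
A non-trivial block $B$ of the monolith of an SI mode contains at most one element that is not regular.
\end{lemma}

\begin{proof}
Suppose that $f$ witnesses that $a\in B$ is not regular. For $I\subseteq\{1,\dots,k\}$, let $f_I(x)$ be the value of $f$ with $x$ in the places from $I$ and $a$ elsewhere. Choose a minimal $I$ such that $f_I$ is injective; it exists by idempotency. Then $|I|\ge2$. Split $I$ into non-empty sets $I_1,I_2$, and let $s(x,y)$ be the value of $f$ with $x$ on $I_1$, $y$ on $I_2$ and $a$ elsewhere. By Lemma \ref{sep}(1), $s(x,a)=s(a,x)=a$ for $x\in B$.

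Let $s_r$ be the $2^r$-ary polynomial obtained by composing $s$ along the full binary tree of depth $r$. On $B$ it takes the value $a$ whenever one of its arguments is $a$. For $b\in B\setminus\{a\}$ we have $s_r(b,\dots,b)=f_I^r(b)\ne a$.

Suppose that an $m$-ary operation $g$ witnesses that $b$ is not regular. Then $g(b,\dots,a,\dots,b)=b$ for each position of $a$. Take $2^r\ge m$ and consider the $m\times2^r$ matrix with $a$ on the diagonal and $b$ elsewhere. Applying $s_r$ to the rows and then $g$ gives $a$. Applying $g$ to the columns and then $s_r$ gives $s_r(b,\dots,b)\neq a$. This is impossible, since $s_r$ is a homomorphism.
\end{proof}

Permuting the arguments of a basic operation does not change congruences, so we may move the injective places to the end. Call the places $(f,k)$ \emph{principal} and the others \emph{secondary}, and let $J$ be the set of secondary places. For a mode $M$ with a base point $e$ and a place $j=(f,i)$, put
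$$\gamma_jx=\gamma_{f,i}x=f(e,\dots,x,\dots,e)\quad(x\text{ in the place }j),\qquad t_f=\gamma_{f,k}.$$
These maps are endomorphisms fixing $e$, and therefore they commute with each other.

\begin{de}
Suppose that every $t_f$ is bijective. For $\bar y\in M^{k-1}$, let $\tau_f(\bar y)$ be the map $x\mapsto f(\bar y,t_f^{-1}x)$. Let $N$ be a commutative monoid of maps $M\to M$. We write $N$ additively, and we write $n+x$ for $n(x)$. We call $N$ a \emph{displacement monoid} of $(M,e)$ if it contains all $\tau_f(\bar y)$, satisfies $t_fNt_f^{-1}=N$ for all $f$, and contains, for each $n\in N$ and each place $j=(f,i)$, an element $\gamma_jn$ with
\begin{equation}\label{lin}
f(x_1,\dots,n+x_i,\dots,x_k)=\gamma_jn+f(x_1,\dots,x_k)\qquad(x_1,\dots,x_k\in M).
\end{equation}
\end{de}

The map $\gamma_jn$ is determined by \eqref{lin}, because $f$ is onto. Hence $\gamma_j$ is an endomorphism of $N$. These endomorphisms commute: apply the entropic law to a matrix with one entry $n+x$ and all other entries $x$. In a principal place $\gamma_j$ is conjugation by $t_f$, an automorphism of $N$ which we also denote by $t_f$. Idempotency gives $\sum_{i\le k}\gamma_{f,i}n=n$, so each $n\in N$ is an endomorphism of $M$.

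\begin{lemma}\label{exists}
If every $t_f$ is bijective, the maps $\tau_f(\bar y)$ generate a displacement monoid. Moreover, for every place $j$,
\begin{equation}\label{gt}
\gamma_j\tau_g(\bar c)=\tau_g(\gamma_j\bar c).
\end{equation}
\end{lemma}

\begin{proof}
Let $j=(f,i)$ and $n=\tau_g(\bar c)$. Write $n(x_i)=g(\bar c,t_g^{-1}x_i)$ and $x_l=g(e,\dots,e,t_g^{-1}x_l)$ for $l\ne i$. The entropic law gives
$$f(x_1,\dots,n(x_i),\dots,x_k)=g(\gamma_j\bar c,\,t_g^{-1}f(x_1,\dots,x_k)).$$
This proves \eqref{lin} and \eqref{gt} for the generators, and \eqref{lin} follows for their composites. Since $t_f\circ\tau_g(\bar c)\circ t_f^{-1}=\tau_g(t_f\bar c)$, the monoid is normalized by $t_f$. Finally, with $n'=\tau_g(t_f^{-1}\bar c)$, the formula for the principal place yields
$$\tau_f(\bar y)(n(x))=f(\bar y,n'(t_f^{-1}x))=n(f(\bar y,t_f^{-1}x))=n(\tau_f(\bar y)(x)).$$
So the generators commute.
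\end{proof}

We collect some formulas valid in every displacement monoid. By the definition and \eqref{lin}, we have $\tau_f(e,\dots,e)=0$ and
\begin{equation}\label{tau}
f(\bar y,x)=\tau_f(\bar y)+t_fx,\qquad
\tau_f(n_1+y_1,\dots,n_{k-1}+y_{k-1})=\sum_{i<k}\gamma_{f,i}n_i+\tau_f(\bar y).
\end{equation}
For $j=(f,i)\in J$, put $\ell_j(x)=\tau_f(e,\dots,x,\dots,e)$ with $x$ in position $i$. Then, for $j,l\in J$,
\begin{equation}\label{ell}
\gamma_jx=\ell_j(x)+e,\qquad \ell_j(n+x)=\gamma_jn+\ell_j(x),\qquad \gamma_l\ell_j(x)=\gamma_j\ell_l(x).
\end{equation}
The last formula holds because $\gamma_l\ell_j(x)=\ell_j(\gamma_lx)=\ell_j(\ell_l(x)+e)$. In the same way, $\gamma_j\tau_f(\bar y)=\sum_{i<k}\gamma_{f,i}\ell_j(y_i)$. Applying $\ell_j$ to the first formula of \eqref{tau}, we obtain
\begin{equation}\label{hom}
\ell_j(f(x_1,\dots,x_k))=\sum_{i\le k}\gamma_{f,i}\ell_j(x_i).
\end{equation}
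Finally, by \eqref{lin}, for each $p\in\Tr(M)$ there is a product $\gamma_p$ of endomorphisms $\gamma_{f,i}$ such that
\begin{equation}\label{pol}
p(n+x)=\gamma_pn+p(x).
\end{equation}

\begin{proposition}\label{completion}
Let $M$ be an SI mode, let $e$ lie in a non-trivial block of its monolith $\mu$, and let all $t_f$ be injective. Then $M$ is a subalgebra of an SI mode $\hM$ which satisfies the same identities and whose monolith contains $\mu$. Moreover, $(\hM,e)$ has a displacement monoid $N$ in which every injective element is a unit.
\end{proposition}

\begin{proof}
We use the following observation twice. Let an algebra be a directed union of copies $M_\alpha\supseteq M$ of $M$, and let $\mu$ lie in the monolith of each $M_\alpha$. A non-trivial congruence of the union is non-trivial on some $M_\alpha$, so it contains $\mu$. Thus the union is SI. It also satisfies the identities of $M$.

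Let $t$ and $s$ range over the commutative monoid generated by the maps $t_f$. Let $M_1$ consist of the formal fractions $t^{-1}x$ with $x\in M$, where $t^{-1}x=s^{-1}y$ if $sx=ty$. It is the directed union of the copies $t^{-1}M$ of $M$. The inclusion $M\subseteq t^{-1}M$ corresponds to the polynomial $t$, which preserves $\mu$. So $M_1$ is SI. Since $e=t^{-1}e$, we have $t_f(t^{-1}x)=t^{-1}t_fx$, and $t_f$ is bijective on $M_1$.

Let $N_1$ be the displacement monoid of $(M_1,e)$ from Lemma \ref{exists}, and let $K$ be its submonoid of injective maps. Clearly $t_fK=K$. Summands of injective elements are injective, so $u=\sum_i\gamma_{f,i}u$ shows that $\gamma_jK\subseteq K$ for all places $j$. Let $\hM$ consist of the formal differences $x-u$ with $x\in M_1$ and $u\in K$, where $x-u=y-v$ if $v+x=u+y$. By \eqref{lin}, the operations
$$f(x_1-u_1,\dots,x_k-u_k)=f(x_1,\dots,x_k)-\sum_{i\le k}\gamma_{f,i}u_i$$
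are well defined. The algebra $\hM$ is the directed union of the copies $M_1-u$ of $M_1$. The inclusion $M_1\subseteq M_1-u$ corresponds to the map $u$. This map is a composite of translations and automorphisms, so it preserves the monolith. Hence $\hM$ is SI.

Let $N$ consist of the maps $n-u\colon x-v\mapsto(n+x)-(u+v)$, for $n\in N_1$ and $u\in K$. On $\hM$ the map $t_f(x-u)=t_fx-t_fu$ is bijective and normalizes $N$, and
$$\tau_f(y_1-u_1,\dots,y_{k-1}-u_{k-1})=\tau_f(\bar y)-\sum_{i<k}\gamma_{f,i}u_i\in N.$$
Formula \eqref{lin} holds with $\gamma_j(n-u)=\gamma_jn-\gamma_ju$. If $n-u$ is injective, then $n\in K$, and $u-n$ is its inverse.
\end{proof}

\section{The monolith and the group of units}\label{sec:mon}

Let $M$ be an SI mode. By Lemma \ref{regular}, after a permutation of arguments, Proposition \ref{completion} applies. We keep the notation $e,M_1,N_1,K,\hM,N$ from its proof. Let $B$ be the block of $e$ in the monolith of $\hM$, and let $G$ be the group of units of $N$. Then $G$ is a module over the ring
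$$R=\Z[\gamma_j\mid j\in J][t_f^{-1}\mid f\text{ basic}],\qquad\text{where } t_f=1-\sum_{i<k}\gamma_{f,i}.$$
Let $\Gamma$ be the free commutative monoid on the symbols $\gamma_j$, $j\in J$, and let $T$ be the group generated by the automorphisms $t_f$. Both act on $\hM$ and on $N$.

\begin{theorem}\label{units}
\leavevmode
\begin{enumerate}
\item The map $g\mapsto g+e$ is injective on $G$. If $G\ne0$, then $G$ is an SI module and $B=\Soc(G)+e$.
\item The point $e\in M$ can be chosen so that
\begin{equation}\label{free}
n+e=e\quad\Longrightarrow\quad n=0\qquad(n\in N).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g\in G$ fix $e$. Applying the maps $\gamma_{f,i}$, we see that every $\gamma_pg$ is a bijection fixing $e$. By \eqref{pol}, $p(g+x)=e$ holds if and only if $p(x)=e$. Lemma \ref{sep}(2) gives $g+x=x$ for all $x$, so $g=0$.

By \eqref{lin}, the orbits of a non-zero submodule $H\le G$ form a non-trivial congruence. Hence $B\subseteq H+e$. So, if $G\neq0$, then $B=S+e$ for a set $S\neq\{0\}$ contained in every non-zero submodule. The monolith is invariant under $G$, $T$ and $\Gamma$, and so $S$ is itself a submodule.

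(2) Suppose that $n\ne0$ fixes $e$. By (1), $n$ is not a unit. Hence it is not injective, and $n+B=\{e\}$. Since $n$ fixes every point of $G+e$, part (1) forces $G=0$.

Choose $b\in M\setminus\{e\}$ with $(e,b)\in\mu$. From $n+b=e$ and \eqref{tau} we get $0=\sum_{i<k}\gamma_{f,i}n+\tau_f(b,\dots,b)$. Thus $\tau_f(b,\dots,b)\in G=0$, that is, $f(b,\dots,b,x)=t_fx$. We may therefore replace $e$ by $b$ without changing $t_f$, $\tau_f$, $M_1$, $N_1$, $\hM$ or $N$. If some $n'\ne0$ fixed $b$, then $n'+B=\{b\}$, and $e=n+n'+e=n'+n+e=b$, a contradiction.
\end{proof}

From now on we assume \eqref{free}. Put
$$\hD=\{x\in\hM\mid e\in N+x\},\qquad \hP=\{n\in N\mid e\in n+\hM\}.$$
Both sets are invariant under $G$, $T$ and $\Gamma$. The set $\hP$ contains $G$, and it contains all summands of its elements.

\begin{lemma}\label{divisors}
\leavevmode
\begin{enumerate}
\item If $n+x=e$ and $j\in J$, then $\gamma_jn\in G$ and $\ell_j(x)=-\gamma_jn$.
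\item For $n\in\hP$ and $x\in\hD$ we have
$$t_fn=-\sum_{i<k}\gamma_{f,i}n+n,\qquad t_fx=-\sum_{i<k}\ell_{f,i}(x)+x.$$
Consequently $Tn\subseteq G+n$ and $Tx\subseteq G+x$.
\item Let $j$ be a place such that $\gamma_j$ is injective on $\hM$. Then $\gamma_j$ is injective on $G$, and $\gamma_jn\in G$ if and only if $n\in G$. If also $j\in J$, then $\hP=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\ell_j$ to $n+x=e$. The first formula in (2) follows from $n=\sum_{i\le k}\gamma_{f,i}n$. For the second, $x=\tau_f(x,\dots,x)+t_fx$, and $\tau_f(x,\dots,x)=\sum_{i<k}\ell_{f,i}(x)$ by \eqref{tau} and (1).

For (3), use $\gamma_j(n+x)=\gamma_jn+\gamma_jx$. If $g\in G$ and $\gamma_jg=0$, then $g+e=e$, so $g=0$. If $\gamma_jn$ is a unit, then $n$ is injective, so it is a unit. The converse is clear, and the last claim follows from (1).
\end{proof}

The next result says that a single translation decides whether a place can distinguish elements related by the monolith.

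\begin{proposition}\label{blind}
If $\gamma_j$ is not injective on $\hM$, then $\ell_j(B)=\{0\}$, and every translation in the place $j$ is constant on every block of the monolith.
\end{proposition}

\begin{proof}
The place $j$ is secondary. For $b\in B$ we have $\ell_j(b)+e=\gamma_jb=e$, so $\ell_j(b)=0$ by \eqref{free}.

Suppose that $w$ is an injective translation in the place $j$, and take $b\in B\setminus\{e\}$. By Lemma \ref{sep}(2), there is $p\in\Tr(\hM)$ with $\{pw(e),pw(b)\}=\{e,b'\}$ and $b'\ne e$. Since $pw$ preserves the monolith, $b'\in B$. By \eqref{tau} and \eqref{pol}, the image of $pw$ lies in a set of the form $N+z$. Write $e=n+z$ and $b'=n'+z$. Applying $\ell_j$, we get
$$\gamma_jn+\ell_j(z)=0=\gamma_jn'+\ell_j(z).$$
Hence $\gamma_jn=\gamma_jn'$, and $w(e)=\gamma_jn+w(z)=w(b')$, a contradiction. Now apply Lemma \ref{sep}(1).
\end{proof}

\section{Cancellativity versus quasi-reductivity}\label{sec:main}

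We first extend quasi-reductivity from quandles to modes. Two elements lie in the same \emph{orbit} if no homomorphism into a projection algebra separates them. For quandles these are the usual orbits \cite[Proposition 3.1]{JPZ}.

\begin{de}
A mode is \emph{quasi-reductive} if there are a place and two distinct elements $a,b$ of one orbit such that $w(a)=w(b)$ for every translation $w$ in that place.
\end{de}

In a quandle the place must be a left one, and the condition reads $L_a=L_b$, as in \cite{JPZ}. An element $\infty$ is \emph{absorbing} if every basic operation takes the value $\infty$ whenever one of its arguments is $\infty$.

\begin{mthm}\label{main}
Let $M$ be a subdirectly irreducible mode with more than two elements. Then exactly one of the following holds:
\begin{enumerate}
\item $M$ is cancellative;
\item $M$ is a cancellative mode with an absorbing element adjoined;
\item $M$ is quasi-reductive.
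\end{enumerate}
If the signature is finite, the cancellative modes in \textup{(1)} and \textup{(2)} are latin.
\end{mthm}

\begin{proof}
In cases (1) and (2) each place has an injective translation, which excludes (3). An absorbing element excludes (1). So the cases are disjoint.

Let $(a,b)$ be a non-trivial pair in the monolith of $M$. A homomorphism separating $a$ from $b$ is injective. In a projection algebra every equivalence is a congruence, so $M$ is not a projection algebra. Therefore $a$ and $b$ lie in the same orbit. If some $\gamma_j$ is not injective on $\hM$, Proposition \ref{blind} gives (3).

Suppose that all $\gamma_j$ are injective. Fix $j\in J$ and put $C=\{x\in\hM\mid\ell_j(x)\in G\}$. By \eqref{hom} and Lemma \ref{divisors}(3),
$$f(x_1,\dots,x_k)\in C\quad\Longleftrightarrow\quad x_1,\dots,x_k\in C.$$
Since $e\in C$, no $p\in\Tr(\hM)$ sends an element outside $C$ to $e$. By Lemma \ref{sep}(2) there is at most one such element, and it is absorbing.

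The map $\ell_j$ is injective, because $\gamma_jx=\ell_j(x)+e$. By \eqref{hom}, it embeds $C$ into the algebra on $G$ with the operations $\sum_{i\le k}\gamma_{f,i}g_i$. This algebra is cancellative by Lemma \ref{divisors}(3). Hence $C\cap M$ is cancellative, and (1) or (2) holds.

If the signature is finite, the ring $R$ is finitely generated. By Theorem \ref{units}, $G$ is locally finite, and hence so is $C\cap M$. Injective translations of a locally finite algebra are bijective.
\end{proof}

A non-trivial quandle has no absorbing element, so \cite[Main Theorem 6.4]{JPZ} is a special case. The two differences from that statement cannot be avoided.

\begin{example}
The groupoid $\Z_3$ with $x*y=-x-y$ is simple and latin. After an absorbing element is adjoined, the only proper non-trivial congruence collapses $\Z_3$. Thus case (2) occurs. The real interval $(0,1)$ with all operations $(1-r)x+ry$, $0<r<1$, is simple and cancellative, but not latin. Thus the last claim needs a finite signature.
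\end{example}

\section{Finitely generated modes}\label{sec:fg}

In this section the signature is finite, and the SI mode $M$ is generated by a finite set $X$. We keep the notation of Section \ref{sec:mon}. Let $U$ be the finite set of all $\tau_f(\bar x)$ with $\bar x\in X^{k-1}$.

\begin{lemma}\label{generation}
The monoid $N_1$ is generated by $T\Gamma U$. Moreover, $N=G+N_1$ and $\hM=N+TX$.
\end{lemma}

\begin{proof}
Let $N'\subseteq N_1$ be the monoid generated by $T\Gamma U$, and put $M'=N'+TX$. For $x\in X$ and $t\in T$, idempotency gives
$$tx=t\tau_f(x,\dots,x)+tt_fx\in N'+tt_fx.$$
Hence any finitely many elements $y_i\in M'$ can be written as $n_i+tx_i$, with $n_i\in N'$, $x_i\in X$ and a common $t\in T$. Then
$$\tau_f(\bar y)=\sum_{i<k}\gamma_{f,i}n_i+t\tau_f(\bar x)\in N'.$$
The set $M'$ is $T$-invariant, so by \eqref{tau} it is a subalgebra. It contains $X$, and hence $M'=M_1$ and $N'=N_1$. The rest follows from $N=N_1-K$ and $\hM=M_1-K$.
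\end{proof}

\begin{theorem}\label{finite}
Every finitely generated subdirectly irreducible mode of finite signature is finite.
\end{theorem}

\begin{proof}
We show in turn that $G$, $\hP$, $N$ and $\hM$ are finite.

\emph{Step 1.} We have $G=K-K$. Each element of $K$ is a sum of elements of $T\Gamma U$, and these summands are units. For $u\in U$, the set $\{\gamma\in\Gamma\mid\gamma u\in G\}$ is an ideal of $\Gamma$, possibly empty, and it is finitely generated. So $G$ is a finitely generated $R$-module. It is zero or SI, and therefore finite.

\emph{Step 2.} Every element of $\hP$ is a sum of a unit and of elements $t\gamma u\in\hP$, with $t\in T$, $\gamma\in\Gamma$, $u\in U$. By Lemma \ref{divisors}, $t\gamma u\in G+\gamma u$, and $\gamma u\in G$ unless $\gamma$ is minimal in the ideal $\{\gamma\in\Gamma\mid\gamma u\in\hP\}$. Hence there are finitely many non-units $u_1,\dots,u_r$ such that
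\begin{equation}\label{cone}
\hP\subseteq G+\N u_1+\dots+\N u_r.
\end{equation}
Suppose that $\hP$ is infinite. Then $n=\sum a_iu_i$ lies in $\hP$ for infinitely many $\bar a\in\N^r$. For each of them, Lemma \ref{generation} gives $e=n+n'+tx$ with $n'\in\hP$, $t\in T$ and $x\in X$. Here $tx\in\hD$, so $tx\in G+x$. Apply \eqref{cone} to $n'$. We find one $x\in X$ and infinitely many $\bar b\in\N^r$ such that
$$e\in G+\sum b_iu_i+x.$$
By Dickson's lemma, two distinct such vectors satisfy $\bar b\le\bar b'$. Then $g+\sum(b_i'-b_i)u_i$ fixes $e$, for some $g\in G$. By \eqref{free} this element is $0$. So some $u_i$ is a unit, a contradiction.

\emph{Step 3.} The set $N\setminus\hP$ is empty or an ideal of $N$. Collapsing it gives a homomorphism $\rho\colon N\to F$ onto a finite monoid. Let $\Delta$ be the free commutative monoid on all the symbols $\gamma_{f,i}$, principal ones included. We claim that the homomorphism
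\begin{equation}\label{power}
N\to F^\Delta,\qquad n\mapsto(\rho(\delta n))_{\delta\in\Delta},
\end{equation}
is injective. If $n\neq n'$, choose $x$ with $n+x\neq n'+x$. By Lemma \ref{sep}(2) and \eqref{pol}, there is $p$ such that, say, $\gamma_pn+p(x)=e\neq\gamma_pn'+p(x)$. Then $\gamma_pn\in\hP$ and $\gamma_pn\neq\gamma_pn'$, which proves the claim.

Fix $u\in U$. The ideal $\{\delta\in\Delta\mid\delta u\in\hP\}$ is generated by monomials whose exponents are bounded by some $c$. Fix a place $j$. Since $\hP$ is finite, there are $a,q\ge1$ with $\gamma_j^{a+q}=\gamma_j^a$ on $\hP$. Let $\delta\in\Delta$. If $\delta\gamma_j^cu\in\hP$, then $\delta\gamma_j^{c+a}u=\delta\gamma_j^{c+a+q}u$. Otherwise, by the choice of $c$, neither of these two elements lies in $\hP$. Injectivity of \eqref{power} now gives
$$\gamma_j^{c+a}u=\gamma_j^{c+a+q}u.$$
So $\Delta u$ is finite. Each $t_f$ is injective and therefore permutes $\Delta u$, whence $T\Gamma u=\Delta u$. By Lemma \ref{generation} and Step 1, the monoid $N$ is finitely generated. It embeds into a power of the finite monoid $F$, so it is finite.

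\emph{Step 4.} For $x\in X$ we have $t_f^{-1}x=t_f^{-1}\tau_f(x,\dots,x)+x$. Thus $t_f^{-1}$ maps the finite set $N+x$ into itself, and so permutes it. Hence $\hM=N+TX=N+X$ is finite.
\end{proof}

\begin{corollary}
In finite signature, every finitely generated mode is residually finite, and every variety of modes is generated by its finite members.
\end{corollary}

\begin{proof}
A finitely generated mode is a subdirect product of finitely generated SI modes, and a variety is generated by its finitely generated members.
\end{proof}

The signature has to be finite: the line $\mathbb Q$ with all operations $(1-r)x+ry$, $r\in\mathbb Q$, is an infinite simple mode with two generators.

\section{Subdirectly irreducible Szendrei modes}\label{sec:sz}

The signature is again finite. We construct all SI Szendrei modes from an SI module and an action of a commutative monoid. This extends the construction for quandles in \cite[Theorem 7.10]{JPZ}.

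\begin{de}
A \emph{core} consists of the following data:
\begin{itemize}
\item a set $D$ with an element $e$; we put $D^\infty=D\sqcup\{\infty\}$;
\item a commutative monoid $P^\infty=P\sqcup\{\infty\}$ of maps $D^\infty\to D^\infty$, written additively, where $\infty$ denotes the constant map with value $\infty$; its group of units is denoted by $G$;
\item maps $\partial_j\colon P\sqcup D\to G$ for $j\in J$, and a subset $J_0\subseteq J$.
\end{itemize}
They are required to satisfy:
\begin{enumerate}
\item[(C1)] $n+e=e$ only for $n=0$, and for distinct $x,y\in D^\infty$ there is $n\in P$ such that exactly one of $n+x$, $n+y$ equals $e$;
\item[(C2)] $\partial_je=0$, $\partial_j\partial_l=\partial_l\partial_j$, and $\partial_j(n+u)=\partial_jn+\partial_ju$ whenever $n\in P$, $u\in P\sqcup D$ and $n+u\ne\infty$;
\item[(C3)] with $\gamma_j$ acting as $\partial_j$, the group $G$ is an $R$-module, and it is zero or SI;
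\item[(C4)] if $G\neq0$, then $J_0=\{j\in J\mid\partial_j\text{ is injective on }G\}$; and if $J_0\ne\emptyset$, then $P=G$.
\end{enumerate}
\end{de}

By (C1) with $y=\infty$, each $x\in D$ is sent to $e$ by some $n\in P$. It follows that $n+e=\infty$ for every non-unit $n$. For $\gamma\in\Gamma$, let $\partial_\gamma$ be the corresponding composite of the maps $\partial_j$, the empty composite being the identity.

Write $\partial_f=\sum_{i<k}\partial_{f,i}$. Put $t_fu=-\partial_fu+u$ for $u\in P\sqcup D$, and $t_f\infty=\infty$. By (C2), the maps $t_f$ commute with each other and with the $\partial_j$. They satisfy $t_f(n+u)=t_fn+t_fu$, also when the sum is $\infty$. The map $t_f$ has the inverse $u\mapsto t_f^{-1}(\partial_fu)+u$. Its cycles are finite, because it preserves $H+u$, where $H$ is the finite submodule generated by the elements $\partial_ju$.

\begin{de}
The \emph{tower} $\T$ over a core is the set of all functions $\xi$ on $\Gamma$, with $\xi(1)\in D^\infty$ and $\xi(\gamma)\in P^\infty$ for $\gamma\ne1$, such that
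\begin{enumerate}
\item[(T1)] if $\xi(\gamma)\ne\infty$, then $\xi(\gamma\gamma_j)=\partial_j\xi(\gamma)$ for all $j\in J$;
\item[(T2)] if $\xi(\gamma)=\infty$, then $\xi(\gamma\gamma_j)=\infty$ for all $j\in J_0$.
\end{enumerate}
Its operations are
$$f(\xi_1,\dots,\xi_k)(\gamma)=\sum_{i<k}\xi_i(\gamma\gamma_{f,i})+t_f\xi_k(\gamma).$$
\end{de}

The operations preserve (T1) by (C2). They preserve (T2) because, when $P=G$, a sum is $\infty$ only if one of its terms is. They are idempotent by (T1) and the definition of $t_f$. Each of them is a sum of commuting additive operators, namely shifts and the maps $t_f$, applied to the arguments. Hence $\T$ is a Szendrei mode.

We identify $x\in D$ with the function $\gamma\mapsto\partial_\gamma x$, the only $\xi\in\T$ with $\xi(1)=x$. Let $\Gamma_0$ be the submonoid generated by the $\gamma_j$ with $j\in J_0$. Let $e'\in\T$ be equal to $\infty$ on $\Gamma_0$ and to $0$ elsewhere.

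\begin{de}
A subalgebra $M\le\T$ is \emph{full} if $D\subseteq M$, every element of $P$ is a sum of elements $\xi(\gamma_j)$ with $\xi\in M$ and $j\in J$, and, in the case $G=0$, also $e'\in M$.
\end{de}

\begin{theorem}\label{towers}
Let the signature be finite. Every full subalgebra of a tower is a subdirectly irreducible Szendrei mode. Conversely, after a permutation of the arguments of its basic operations, every subdirectly irreducible Szendrei mode is isomorphic to a full subalgebra of a tower.
\end{theorem}

\begin{proof}
Let $M\le\T$ be full. The translation $\xi\mapsto f(e,\dots,e,\xi)$ acts as $t_f$ in each coordinate. By (T1), $\xi$ is determined by the ideal on which it differs from $\infty$ and by its values at the finitely many minimal elements of that ideal. So this translation has finite cycles, and $t_f^{-1}$ preserves $M$ and all its congruences. For $\zeta\in M$ and $j=(f,i)\in J$, the same is then true of the map
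$$\eta\mapsto f(e,\dots,\zeta,\dots,e,t_f^{-1}\eta)=(\zeta(\gamma\gamma_j)+\eta(\gamma))_{\gamma\in\Gamma}.$$
By fullness, composites of these maps include $\tilde n\colon\eta\mapsto(\partial_\gamma n+\eta(\gamma))_{\gamma\in\Gamma}$ for every $n\in P$.

Let $\theta$ be a congruence of $M$ containing a pair $\xi\neq\eta$. We first arrange that $\xi(1)\neq\eta(1)$. Suppose the two functions differ at $\gamma\gamma_j$, where $j=(f,i)$. A secondary translation with all parameters $e$ acts as a shift in the coordinates other than $1$. So we may assume $\xi(\gamma_j)\ne\eta(\gamma_j)$. These two maps differ at some $z\in D$, and the translation $\zeta\mapsto f(e,\dots,\zeta,\dots,e,t_f^{-1}z)$ in the place $j$ gives the required pair.

By (C1), after applying some $\tilde n$ we may assume $\xi=e\neq\eta$. If $\eta\in D\setminus(G+e)$, a non-unit $n$ sends $\eta$ to $e$ and $e$ to $\infty$, and we apply $\tilde n$ once more. Thus $\theta$ contains a pair $(e,\eta)$ in which either $\eta=g+e$ with $0\neq g\in G$, or $\eta(1)=\infty$.

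Suppose $G\ne0$. The set $H=\{g\in G\mid e\mathrel\theta g+e\}$ is a submodule. In the first case $H\neq0$. In the second, let $s\in\Soc(G)$. We have $\eta=\infty$ on $\Gamma_0$ by (T2), and $\partial_\gamma s=0$ outside $\Gamma_0$ by (C4). So $\tilde s\eta=\eta$, and $s+e\mathrel\theta\eta\mathrel\theta e$. In both cases $H\supseteq\Soc(G)$. Hence $M$ is SI.

Suppose $G=0$, so that $\eta(1)=\infty$. If $\eta(\gamma_j)=0$ for all $j\notin J_0$, then $\eta=e'$. Otherwise take $j=(f,i)$ with $\eta(\gamma_j)\neq0$. Then $\eta(\gamma_j)+e=\infty$. With $\eta$ in the place $j$, the elements
$$f(e,\dots,\eta,\dots,e,e)\quad\text{and}\quad f(e,\dots,\eta,\dots,e,e')$$
are both $\infty$ at $1$, hence on $\Gamma_0$. They also agree outside $\Gamma_0$, so they are equal. The first is $\theta$-related to $e$, and the second to $t_fe'=e'$. Thus $(e,e')\in\theta$ in every case, and $M$ is SI.

\smallskip
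Conversely, let $M$ be an SI Szendrei mode, with the notation of Section \ref{sec:mon}. Consider the matrix with last row $(\bar y,x)$ and all other entries $e$. Interchange the entries $(k,i)$ and $(i,k)$, and let $\bar y'$ be $\bar y$ with $y_i$ replaced by $e$. The Szendrei identity in $\hM$ gives
$$t_ff(\bar y,x)=\ell_{f,i}(t_fy_i)+t_ff(\bar y',x)=t_f\bigl(\ell_{f,i}(y_i)+f(\bar y',x)\bigr).$$
Hence $\tau_f(\bar y)=\ell_{f,i}(y_i)+\tau_f(\bar y')$, and by induction
\begin{equation}\label{split}
\tau_f(\bar y)=\sum_{i<k}\ell_{f,i}(y_i).
\end{equation}

We define a core. Identify $x,y\in\hM$ if $\{n\mid n+x=e\}=\{n\mid n+y=e\}$, and write $[x]$ for the class of $x$. The class of $e$ is $\{e\}$. Let $D$ be the set of classes in $\hD$. The remaining elements form one class $\infty$; if there are none, adjoin $\infty$ as a fixed point. Each $n\in N$ induces a map $[n]$ of $D^\infty$, which is the constant $\infty$ exactly when $n\notin\hP$. Put $P=\{[n]\mid n\in\hP\}$.

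Condition (C1) holds by the construction and \eqref{free}. By \eqref{free} again, $g\mapsto[g]$ identifies $G$ with the group of units of $P^\infty$. Put $\partial_j[n]=\gamma_jn$ and $\partial_j[x]=\ell_j(x)$. These maps are well defined by Lemma \ref{divisors}(1), because the equation $n+x=e$ depends only on $[n]$ and $[x]$. Then (C2) follows from \eqref{ell}, and (C3) from Theorem \ref{units}. Let $J_0$ be the set of $j\in J$ for which $\gamma_j$ is injective on $\hM$. If $G\neq0$, every other $\gamma_j$ is constant on $B=\Soc(G)+e$, and so kills $\Soc(G)$. Together with Lemma \ref{divisors}(3), this gives (C4). By Lemma \ref{divisors}(2), $[t_fu]=t_f[u]$.

For $x\in\hM$ define
$$\xi_x(1)=[x],\qquad\xi_x(\gamma\gamma_j)=[\gamma\ell_j(x)].$$
By \eqref{ell}, this is well defined and satisfies (T1). To check (T2), let $j\in J_0$ and $\xi_x(\gamma\gamma_j)\neq\infty$. If $\gamma\ne1$, then $\xi_x(\gamma)\ne\infty$ by Lemma \ref{divisors}(3). If $\gamma=1$, then $\ell_j(x)\in G$. As $G$ is locally finite, the injective map $\gamma_j$ is onto $G$, so $\ell_j(x)=\gamma_jg$ with $g\in G$. Then $\gamma_jx=\gamma_j(g+e)$, and $x=g+e\in\hD$.

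The map $x\mapsto\xi_x$ is a homomorphism $\hM\to\T$: use \eqref{tau} and \eqref{split} in the coordinate $1$, and \eqref{hom} in the others. It separates $e$ from all other elements, so it is injective by Lemma \ref{sep}(1). Consequently the maps $t_f$ have finite cycles on $\hM$, and $M_1=M$. Since $K$ lies in the torsion group $G$, it is a group. Hence $\hM=M$ and $N=N_1$.

The image of $M$ contains $D$. By \eqref{split}, the elements $\ell_j(x)$ generate $N$, which gives the second condition of fullness. Finally, let $G=0$ and $b\in B\setminus\{e\}$. If $n+b=e$, then $n\neq0$ is not injective, so $n+e=e$, contrary to \eqref{free}. Thus $\xi_b(1)=\infty$. By Proposition \ref{blind}, $\xi_b(\gamma_j)=0$ for $j\notin J_0$. Hence $\xi_b=e'$, and the image is full.
\end{proof}

\begin{remark}
The Szendrei identities are a restriction only for the set type. Indeed, if no secondary $\gamma_j$ is injective, the blocks of the monolith are projection algebras by Proposition \ref{blind}. Otherwise some $\ell_j$ is injective, and \eqref{hom} implies the Szendrei identities. In this case $P=G$ and $D=G+e$, so the core is just the module $G$ together with $J_0$. For $G=0$ and $J_0\neq\emptyset$ the tower consists of ideals of $\Gamma$. This is the semilattice type, first described by Kearnes \cite{K95}.
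\end{remark}

For the set type, the monoid action in a core can carry arbitrary combinatorial information. The modes in the next example are differential, and it is in the spirit of \cite{St}.

\begin{example}\label{graphs}
Take one binary operation, so that $\Gamma\cong\N$ and towers consist of sequences. Given a graph with vertex set $V\ne\emptyset$, let $S$ consist of its edges and of all one-element subsets of $V$. Put $D=V\sqcup\{e\}$ and $P=S\sqcup\{0\}$, where $s\in S$ sends its own members to $e$ and everything else to $\infty$. With $G=0$ and $J_0=\emptyset$, this is a core.

Identify $s\in S$ with $(\infty,s,0,0,\dots)$. Then $M=V\cup S\cup\{e,e'\}$ is a full subalgebra, and hence SI. For $s\in S$ and $y\notin S$, we have $s*y=e$ if $y\in s$, and $s*y=e'$ otherwise. All other products are $x*y=y$.

The graph can be recovered from $M$. The set $S$ consists of the elements $x$ with $L_x\neq1$. The products $s*y$ with $s\in S$, $y\notin S$ are $e$ and $e'$, and $e'$ is the one fixed by all $L_s$. Finally, $v\in s$ if and only if $s*v=e$. So two of these SI modes are isomorphic exactly when the graphs are.
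\end{example}

\section{Classification of SI medial quandles}\label{sec:q}

For quandles the monoid is a group, and a complete list is possible. Put $\Lambda=\Z[t,t^{-1}]$ and $\varphi=1-t$. Let $A$ be a $\Lambda$-module, let $C\subseteq A/\varphi A$, and let $Y\subseteq A$ be the union of the cosets in $C$. On the disjoint union $Q(A,C)=A\sqcup Y$, let $\ell\colon Q(A,C)\to A$ be $\varphi$ on the part $A$ and the inclusion on the part $Y$. For $x\in Q(A,C)$, $a\in A$ and $y\in Y$, put
$$x*a=\ell(x)+ta\in A,\qquad x*y=\varphi\ell(x)+ty\in Y.$$
After a choice of coset representatives, this is the quandle $\mathcal{SIQ}(A,t,C)$ of \cite{JPZ}, with their pair $(a,i)$ written as $a+i\in Y$. We recall their result in this notation.

\begin{theorem}[{\cite[Section 6 and Theorem 7.10]{JPZ}}]\label{jpz}
Up to isomorphism, the SI medial quandles with more than two elements are the quandles $Q(A,C)$, where $A$ is an SI $\Lambda$-module and either $\varphi$ is bijective on $A$ and $C=\emptyset$, or $\varphi$ is not injective on $A$ and $C$ generates the group $A/\varphi A$.
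\end{theorem}

As groupoids, these are full subalgebras of the tower with $P=D=G=A$. The elements $a\in A$ and $y\in Y$ correspond to the sequences $(a,\varphi a,\dots)$ and $(\infty,y,\varphi y,\dots)$.

\begin{lemma}\label{iso}
Two quandles $Q(A,C)$ and $Q(A',C')$ from Theorem \ref{jpz} are isomorphic if and only if some module isomorphism $A\to A'$ maps $C$ onto $C'$.
\end{lemma}

\begin{proof}
Such a module isomorphism clearly induces a quandle isomorphism. Conversely, let $h$ be a quandle isomorphism. The automorphism $L_xL_0^{-1}$ acts on the part $A$ by adding $\ell(x)$, and the elements $\ell(x)$ generate the group $A$. So $A$ is an orbit. If $C\ne\emptyset$, it is the only orbit on which $x\mapsto L_x$ is not injective, since $x*0=\ell(x)$. Hence $h(A)=A'$ in all cases. After composing with an automorphism, we may assume $h(0)=0$.

Let $\psi=h|_A$. From $ta=0*a$ and $\ell(x)=x*0$ we get $\psi t=t\psi$ and $\psi\ell=\ell h$. The formula for $x*a$ then gives $\psi(\ell(x)+a)=\psi(\ell(x))+\psi(a)$ for all $a\in A$. So $\psi$ is additive, and thus a module isomorphism. Finally, $\psi\ell=\ell h$ shows that $\psi$ maps the subset $Y\subseteq A$ onto $Y'$.
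\end{proof}

It remains to list the modules and their automorphisms. The maximal ideals of $\Lambda$ are the ideals $\mathfrak m=(p,q)$, where $p$ is a prime and $q\ne t$ is a monic irreducible polynomial in $\mathbb F_p[t]$. Let $\widehat\Lambda_{\mathfrak m}$ be the $\mathfrak m$-adic completion and $E_{\mathfrak m}$ the injective hull of $\Lambda/\mathfrak m$. Concretely, $E_{\mathfrak m}$ consists of the additive maps $\Lambda\to\mathbb Q/\Z$ that vanish on some power of $\mathfrak m$. For $\mathfrak m=(p,\varphi)$, the completion is the power series ring $\widehat\Z_p[[\varphi]]$ over the $p$-adic integers.

\begin{theorem}[Matlis \cite{Mat}]\label{matlis}
The endomorphism ring of the $\Lambda$-module $E_{\mathfrak m}$ is $\widehat\Lambda_{\mathfrak m}$. The map
$$I\mapsto E_{\mathfrak m}[I]=\{a\in E_{\mathfrak m}\mid Ia=0\}$$
is a bijection from the ideals of $\widehat\Lambda_{\mathfrak m}$ onto the submodules of $E_{\mathfrak m}$.
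\end{theorem}

\begin{theorem}\label{list}
Every subdirectly irreducible medial quandle is isomorphic to exactly one quandle in the following list:
\begin{itemize}
\item the two-element projection quandle;
\item the Alexander quandle on $E_{\mathfrak m}[I]$, where $\mathfrak m$ is a maximal ideal of $\Lambda$ with $\varphi\notin\mathfrak m$, and $I$ is a proper ideal of $\widehat\Lambda_{\mathfrak m}$;
\item $Q(A,C)$ with $A=E_{(p,\varphi)}[I]$, where $p$ is a prime, $I$ is a proper ideal of $\widehat\Z_p[[\varphi]]$, and $C$ is a generating subset of the group $A/\varphi A$, taken up to multiplication by a unit of $\widehat\Z_p$.
\end{itemize}
Here $C$ may contain $0$, and it may be empty if $A=\varphi A$.
\end{theorem}

\begin{proof}
An SI module is an essential extension of its socle $\Lambda/\mathfrak m$, and it determines $\mathfrak m$. By Theorem \ref{matlis}, the SI modules are therefore the modules $E_{\mathfrak m}[I]$ with $I$ proper. The map $\varphi$ is bijective on such a module if $\varphi\notin\mathfrak m$, and it kills the socle otherwise.

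Since $E_{\mathfrak m}$ is injective, every homomorphism $E_{\mathfrak m}[I]\to E_{\mathfrak m}[I']$ is multiplication by some $r\in\widehat\Lambda_{\mathfrak m}$. A non-unit $r$ kills the socle, while a unit maps $E_{\mathfrak m}[I]$ bijectively onto itself. Hence an isomorphism exists only for $I=I'$, and the automorphisms are the multiplications by units. A unit of $\widehat\Z_p[[\varphi]]$ acts on $A/\varphi A$ through its constant term, which is an arbitrary unit of $\widehat\Z_p$. Now apply Theorem \ref{jpz} and Lemma \ref{iso}.
\end{proof}

\begin{example}
Let $A=\Z_{25}$ and $\varphi=5$, so that $A/\varphi A=\Z_5$. The set $\{1,4\}$ is not a multiple of $\{1,2\}$. Hence $Q(A,\{1,2\})$ and $Q(A,\{1,4\})$ are not isomorphic. The criterion for cyclic orbits in \cite[Theorem 8.9]{JPZ} would identify them, and it should be replaced by Lemma \ref{iso}.
\end{example}

\begin{thebibliography}{99}

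\bibitem{EI}
Z. \'Esik, B. Imreh, \emph{Subdirectly irreducible commutative automata}, Acta Cybernet. 5 (1981), 251--260.

\bibitem{JPZ}
P. Jedli\v cka, A. Pilitowska, A. Zamojska-Dzienio, \emph{Subdirectly irreducible medial quandles}, Comm. Algebra 46 (2018), 4803--4829. Numbering follows arXiv:1511.06529.

\bibitem{JK}
J. Je\v zek, T. Kepka, \emph{Medial groupoids}, Rozpravy \v CSAV 93/2, Academia, Praha, 1983.

\bibitem{K95}
K. Kearnes, \emph{Semilattice modes I: the associated semiring}, Algebra Universalis 34 (1995), 220--272.

\bibitem{K99}
K. Kearnes, \emph{Subdirectly irreducible modes}, Discuss. Math. Algebra Stochastic Methods 19 (1999), 129--145.

\bibitem{Mal}
A. I. Mal'cev, \emph{On homomorphisms onto finite groups} (Russian), Uchen. Zap. Ivanov. Gos. Ped. Inst. 18 (1958), 49--60.

\bibitem{Mat}
E. Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math. 8 (1958), 511--528.

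\bibitem{RR89}
A. Romanowska, B. Roszkowska, \emph{Representations of $n$-cyclic groupoids}, Algebra Universalis 26 (1989), 7--15.

\bibitem{RS}
A. Romanowska, J. D. H. Smith, \emph{Modes}, World Scientific, 2002.

\bibitem{R99}
B. Roszkowska-Lech, \emph{Subdirectly irreducible symmetric idempotent and entropic groupoids}, Demonstratio Math. 32 (1999), 469--484.

\bibitem{St}
D. Stanovsk\'y, \emph{Subdirectly irreducible differential modes}, Internat. J. Algebra Comput. 22 (2012), 1250028.

\bibitem{Str}
M. Stronkowski, \emph{Embedding entropic algebras into semimodules and modules}, Internat. J. Algebra Comput. 19 (2009), 1025--1047.

\end{thebibliography}
\end{document}
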